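\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}

\title{Maximum Weight Matching with $\tilde O(n^{5/3})$ Quantum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that an exact maximum weight matching in a general graph with polynomially bounded integer weights can be found with $\tilde O(n^{5/3})$ quantum queries to the weighted adjacency matrix. To our knowledge, this is the first truly subquadratic bound for the problem. The proof combines a quantum simulation of any classical algorithm that compares hidden numbers with thresholds and a classical matching algorithm that uncovers only $\tilde O(n^{4/3})$ edges.
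\end{abstract}

\section{Introduction}

A quantum algorithm can solve many graph problems without reading the whole adjacency matrix. Connectivity, minimum spanning tree, and shortest paths with nonnegative weights all take $\tilde\Theta(n^{3/2})$ queries~\cite{DHHM06}. For unweighted matching, Lin and Lin~\cite{LL16} obtained $O(n^{7/4})$ queries in bipartite graphs, and Kimmel and Witter~\cite{KW21} extended this bound to general graphs. Blikstad et al.~\cite{BBEMN22} then reached $\tilde O(n^{3/2})$ in the bipartite case, which meets the lower bound of~\cite{BDFLS04,Zha05}. Less is known about weighted matching in general graphs. The classical scaling algorithms~\cite{GT91,DPS18} run $\tilde O(\sqrt n)$ phases, and spending $\tilde O(n^{3/2})$ queries on each phase is no better than reading the input. Recent work~\cite{MIG26} gives a quantum scaling algorithm for the problem, but we know of no bound of the form $n^{2-\Omega(1)}$ on the number of queries. We prove such a bound.

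\begin{theorem}\label{thm:main}
Consider a known graph with $n$ vertices and $m$ edges whose weights, integers in $\{0,\ldots,W\}$, are given by a quantum oracle. A maximum weight matching can be found with probability at least $2/3$ using $O(\sqrt m\,n^{2/3}\log^2(nW))$ queries. In particular, $O(n^{5/3}\log^2(nW))$ queries to a weighted adjacency matrix suffice.
\end{theorem}

The last bound also holds for minimum cost perfect matching, and for shortest $s$-$t$ paths in undirected graphs with negative weights but no negative cycle (Appendix~\ref{app:applications}).

The quantum part of the proof is not specific to matchings. A \emph{threshold algorithm} is a classical algorithm that accesses hidden numbers $w_1,\ldots,w_m$ through questions of the form ``is $w_e>\theta$?''. A positive answer is a \emph{hit} and reveals $w_e$. A negative answer is a \emph{miss}. We show that a quantum algorithm never has to pay for the misses, however many there are.

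\begin{theorem}\label{thm:simulation}
Suppose that a problem on inputs $w\in\{0,\ldots,W\}^m$ has a randomized threshold algorithm that is always correct and makes at most $G\ge1$ hits in expectation on every input. Then the problem can be solved with probability at least $2/3$ using $O(\sqrt{mG\log(mW)})$ quantum queries.
\end{theorem}

Theorem~\ref{thm:simulation} is tight up to the logarithm, since listing $G\le m/2$ marked items requires $\Omega(\sqrt{mG})$ queries. We do not claim that Theorem~\ref{thm:main} is tight: a gap to the $\Omega(n^{3/2})$ lower bound remains. Both theorems bound only the number of queries. Between queries, our algorithms enumerate exponentially large sets.

\subsection{Technical Overview}

The results for unweighted matching rely on a theorem of Lin and Lin~\cite{LL16}: a classical algorithm that makes $T$ queries, and can guess all but $G$ of the answers, yields a quantum algorithm with $O(\sqrt{TG})$ queries. In an unweighted graph one always guesses ``no edge''. No pair is asked about twice, so $T\le m$, and $G$ is the number of edges found. With weights this argument fails. An edge that is too light for the current dual solution may become relevant later, so it is examined again after every dual update.

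We remove these repetitions by asking stronger questions. When the algorithm asks whether $w_e>\theta$, we predict the smallest threshold it will ever use for $e$, and ask about that threshold instead. The prediction is a weighted vote among all possible runs of the algorithm, in the style of~\cite{LW94}. If the prediction is too high, the true run gains weight. If it is too low and causes a hit, a constant fraction of the voters lose weight. This leaves $O(m)$ questions and $\tilde O(G)$ hits.

It remains to find a maximum weight matching with few hits. For bipartite matching and negative-weight shortest paths in directed graphs, the dual program has $O(n)$ variables and the cutting plane method applies~\cite{BBEMN22,CJSY26}. In general graphs there is a dual variable for every odd set. What we use instead is that an optimal dual has a description of $\tilde O(n)$ bits. Suppose that every weight is known to lie in an interval of length $L$, and consider the average of all candidate duals that are consistent with the edges seen so far. An edge that violates this average by more than $h$ rules out an $h/L$ fraction of the candidates, so we meet only $\tilde O(nL/h)$ such edges. We remove the smaller violations by averaging over $\tilde O(h)$ rounds of Clarkson's reweighting~\cite{Cla95}, which Assadi~\cite{Ass24} has applied to matching duals. We keep the same random choices in all rounds, and a counting argument shows that the rounds then cost $\tilde O(nh)$ hits in total. Taking $h=\sqrt L$ gives additive error $O(n)$ with $\tilde O(n\sqrt L)$ hits.

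We apply this routine at $O(\log(nW))$ scales. To keep the intervals short, we pretend that very light edges are heavier than they are. With $L\approx n/K$, the final matching uses only $\tilde O(K)$ of these false weights. Each is repaired by Edmonds searches that cost $O(n)$ hits, and $K=n^{1/3}$ balances the two costs. Postponing a few vertices per scale to final searches, and re-solving the insides of old blossoms, are both ideas of Duan, Pettie, and Su~\cite{DPS18}.

\section{Preliminaries}

This section defines the two query models and collects the facts about matchings that we use. We assume $W\ge2$ throughout.

\subsection{Threshold Algorithms and Quantum Queries}

A quantum query to $w\in\{0,\ldots,W\}^m$ is the map $|e,x\rangle\mapsto|e,(x+w_e)\bmod(W+1)\rangle$.

\begin{definition}[Threshold algorithms]
A \emph{probe} is a pair $(e,\theta)$ with $\theta\in\mathbb R$. It is a \emph{miss} if $w_e\le\theta$. Otherwise it is a \emph{hit}, and it returns $w_e$. A \emph{threshold algorithm} accesses $w$ only through probes, and stops after finitely many of them.
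\end{definition}

\begin{observation}\label{obs:monotone}
Let $v_e=\varphi_e(w_e)$ for known nondecreasing functions $\varphi_e$. A probe of $v$ can be answered by one probe of $w$, and the second is a hit exactly when the first is.
\end{observation}

We use the following version of the theorem of Lin and Lin for large alphabets.

\begin{theorem}[\cite{LL16,BT20}]\label{thm:guessing}
Consider a deterministic decision tree in which every internal node names an index $e$ and a partition of $\{0,\ldots,W\}$, and branches on the part containing $w_e$. Let one branch of each node be marked as its guess. If every root-to-leaf path has length at most $T$ and takes at most $G\ge1$ unmarked branches, then the output of the tree can be computed with probability at least $9/10$ using $O(\sqrt{TG})$ quantum queries.
\end{theorem}

\subsection{Basic Matching Theory}

We work in the complete graph on a set $V$ of $n$ vertices, and give weight $0$ to pairs that are not edges of the input graph. Probes of these pairs are answered without consulting the oracle.

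\begin{definition}[Duals]
A \emph{dual} $(y,z)$ assigns a real number $y_u$ to each vertex, and a number $z_S\ge0$ to each odd set $S\subseteq V$ with $|S|\ge3$. Its \emph{cover} and \emph{value} are
\[
c_{uv}=y_u+y_v+\sum_{S\ni u,v}z_S,
\qquad
\val(y,z)=\sum_u y_u+\sum_S z_S\,\frac{|S|-1}2 .
\]
The dual is \emph{feasible} for $w$ if $c\ge w$, and an edge $e$ is \emph{tight} if $c_e=w_e$. The dual is \emph{nonnegative} if $y\ge0$, and \emph{laminar} if the sets with $z_S>0$ form a laminar family.
\end{definition}

For a weight vector $v\ge0$, let $\opt(v)$ be the maximum weight of a matching.

\begin{theorem}[\cite{Edm65,CM78}; see {\cite[Chapter~25]{Sch03}}]\label{thm:duality}
Every nonnegative dual that is feasible for $v$ has value at least $\opt(v)$. If $v$ is integral, equality is attained by an integral laminar one.
\end{theorem}

\begin{lemma}\label{lem:covers}
For $n\ge2$ and every integer $U\ge1$, there is a set $\mathcal C$ of nonnegative weight vectors with $\log|\mathcal C|=O(n\log(nU))$ and the following property. For every integral $v$ with $0\le v\le U$, some $c\in\mathcal C$ has $c\ge v$ and $\opt(c)=\opt(v)$.
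\end{lemma}

\begin{proof}
Let $\mathcal C$ consist of the covers of all laminar duals with entries in $\{0,\ldots,U\}$. Such a dual is a rooted forest on at most $2n$ nodes with a number at each node, which gives the bound on $|\mathcal C|$. Given $v$, take the optimal dual of Theorem~\ref{thm:duality}. None of its entries exceeds $U$, since such an entry could be lowered to $U$. Its cover $c$ satisfies $\opt(v)\le\opt(c)\le\val(y,z)=\opt(v)$.
\end{proof}

Edmonds' algorithm needs more than a feasible dual. A \emph{blossom family} is a laminar family $\mathcal B$ of odd sets, called blossoms, in which the children of each blossom $B$ are joined into an odd cycle by designated edges. The children of $B$ are the maximal blossoms strictly inside $B$ and the remaining vertices of $B$. For each $u\in B$, these cycles determine a perfect matching $M_{B,u}$ of $B\setminus\{u\}$. It has $(|B'|-1)/2$ edges inside every blossom $B'\subseteq B$.

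\begin{definition}[Structured solutions]
A \emph{structured solution} consists of a matching $M$, a feasible dual $(y,z)$, and a blossom family $\mathcal B$ such that
\begin{itemize}
\item $z$ is supported on $\mathcal B$,
\item all edges of $M$ and all cycle edges of $\mathcal B$ are tight, and
\item inside each maximal blossom $B$, the matching $M$ equals $M_{B,u}$ for some $u\in B$.
\end{itemize}
A \emph{defect} is an unmatched vertex $u$ with $y_u>0$. The solution is \emph{optimal} if $y\ge0$ and there is no defect.
\end{definition}

In an optimal structured solution, $w(M)=\val(y,z)=\opt(w)$. The next lemma describes one search of Edmonds' algorithm~\cite{Edm65}. We explain how to run it with probes in Appendix~\ref{app:search}.

\begin{lemma}\label{lem:search}
Given a structured solution with $y\ge0$ and at least one defect, a threshold algorithm can find a structured solution with $y\ge0$ and fewer defects, using at most $n$ hits.
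\end{lemma}

\subsection{Vector Notation}

Inequalities, minima, maxima, and rounding of vectors are taken coordinatewise, and a scalar stands for a constant vector. We write $v(M)=\sum_{e\in M}v_e$, and $M[S]$ for the set of edges of $M$ inside $S$. An edge \emph{leaves} $S$ if exactly one of its endpoints is in $S$. We will often use that $\opt$ is monotone and convex, and that $\opt(v+t)\le\opt(v)+tn/2$ for $t\ge0$.

\section{Simulating Threshold Algorithms}

In this section we prove Theorem~\ref{thm:simulation}. The main step is classical: it reduces the number of probes to $O(m)$ while adding few hits.

\begin{lemma}\label{lem:few-probes}
Let $\mathcal A$ be a deterministic threshold algorithm on $\{0,\ldots,W\}^m$ that makes at most $G\ge1$ hits on every input. There is a deterministic threshold algorithm $\mathcal A'$ with the same output that makes at most $13m$ probes, of which $O(G\log(mW))$ are hits.
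\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
Draw the random choices of the algorithm in advance, and abort it once it has made more than $10G$ hits. On each input, this happens with probability at most $1/10$. Apply Lemma~\ref{lem:few-probes} to the resulting deterministic algorithm. Then $\mathcal A'$ is a decision tree as in Theorem~\ref{thm:guessing}, in which we always guess a miss. Its output can therefore be computed with $O(\sqrt{mG\log(mW)})$ quantum queries. The total error probability is at most $1/5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few-probes}]
A \emph{run} is the sequence of probes and answers of $\mathcal A$ on some input. A run is determined by the list of pairs $(e,w_e)$ revealed by its hits. Indeed, suppose that two runs with the same list first differ in the answer to a probe of $e$. One of the two answers is a hit, so $e$ is on the list. Then both inputs have the same value $w_e$, and the answers agree after all. The number of runs is thus at most $\exp(D)$, where
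\[
D=G\ln\bigl(1+m(W+1)\bigr)\ge G .
\]
If $D\ge m$, we let $\mathcal A'$ read the entire input with $m$ hits. Otherwise, set $\eta=D/m<1$.

For a run $\rho$, let $t_\rho(e)$ be the smallest threshold at which $\rho$ probes $e$, or $+\infty$ if it never does. Give every run mass $1$. The algorithm $\mathcal A'$ executes $\mathcal A$ and handles a probe $(e,\theta)$ as follows.
\begin{enumerate}
\item If $\mathcal A'$ has already hit $e$, or has missed $e$ at a threshold at most $\theta$, the answer is known. Return it and skip the remaining steps.
\item Let $q\in\mathbb R\cup\{+\infty\}$ be the smallest value such that the runs with $t_\rho(e)\le q$ have at least a quarter of the total mass. Probe $e$ at $\theta'=\min(\theta,q)$. Either outcome determines the answer to $(e,\theta)$.
\item After a miss, multiply by $1+\eta$ the mass of every run with $t_\rho(e)<\theta'$. After a hit with $q\le\theta$, halve the mass of every run with $t_\rho(e)\le q$.
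\end{enumerate}

The algorithm $\mathcal A'$ hits each index at most once. A hit with $q>\theta$ is also a hit of $\mathcal A$, so there are at most $G$ of these. Let $\alpha$ be the number of misses of $\mathcal A'$, and let $\beta$ be the number of its hits with $q\le\theta$. By the choice of $q$, a miss multiplies the total mass by at most $1+\eta/4$, and each of the $\beta$ hits multiplies it by at most $7/8$. The final total mass is at most
\[
\exp(D+\eta\alpha/4-\beta/8).
\]

Now let $\rho^*$ be the run of $\mathcal A$ on the actual input. If a miss at $e$ does not increase the mass of $\rho^*$, then $\theta'\le t_{\rho^*}(e)$, and Step~1 answers all later probes of $e$. This happens at most once per index. If a hit at $e$ halves the mass of $\rho^*$, then $t_{\rho^*}(e)\le q<w_e$, so $\rho^*$ also hits $e$. This happens at most $G$ times. Since $1+\eta\ge\exp(\eta/2)$, the final mass of $\rho^*$ is at least
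\[
\exp\bigl(\eta(\alpha-m)/2-G\bigr).
\]
Comparing the two bounds gives $\eta\alpha/4+\beta/8\le D+G+\eta m/2\le3D$. Hence $\alpha\le12m$ and $\beta\le24D$. Since there are at most $m$ hits, there are at most $13m$ probes.
\end{proof}

\section{Finding a Maximum Weight Matching with Few Hits}

This section gives the threshold algorithm for matching. Applying Theorem~\ref{thm:simulation} to it proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hits}
There is a randomized threshold algorithm that, for weights in $\{0,\ldots,W\}$, always returns an optimal structured solution and makes $O(n^{4/3}\log^3(nW))$ hits in expectation.
\end{theorem}

\subsection{Algorithm Overview}

The algorithm has three layers. The innermost one approximately compares the optimum with a target value, provided that all weights lie in short known intervals.

\begin{lemma}\label{lem:compare}
Let $v$ be a hidden integral weight vector. Suppose that we know integral vectors $a$ and $b$ with $0\le a\le v\le b\le U$ and $b-a\le L$, where $L\ge1$. Given a number $\tau$, a threshold algorithm with $O(n\sqrt L\log n\log(nU))$ expected hits can return one of the following:
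\begin{enumerate}[label=(\roman*)]
\item a vector $a'$ with $0\le a'\le v$ and $\opt(a')>\tau$;
\item a vector $b'\ge v$ with $\opt(b')\le\tau+n$.
\end{enumerate}
\end{lemma}

The middle layer calls this lemma at geometrically decreasing scales. It obtains a matching and a dual that are complementary away from a small set of vertices.

\begin{lemma}\label{lem:scaling}
Let $n$ be even. With $O(n^{4/3}\log^3(nW))$ expected hits, a threshold algorithm can find a matching $M_0$ and a nonnegative integral laminar dual $(y,z)$ such that
\begin{enumerate}[label=(\roman*)]
\item the dual is feasible for $w$, and its value is at most $nW/2$;
\item every edge of $M_0$ is tight, and at most one edge of $M_0$ leaves each set $S$ with $z_S>0$;
\item $M_0$ covers all but $O(n^{1/3}\log(nW))$ vertices.
\end{enumerate}
\end{lemma}

The sets in this dual need not be blossoms, so Lemma~\ref{lem:search} does not apply to it directly. The outer layer replaces them by blossoms, using recursion on vertex sets of at most half the size, and then runs the searches. The next two subsections prove Lemma~\ref{lem:compare}. The last two prove Lemma~\ref{lem:scaling} and Theorem~\ref{thm:hits}.

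\subsection{The comparison algorithm}

Let $\mathcal C$ be the set from Lemma~\ref{lem:covers}, and put
\[
h=\lceil\sqrt L\rceil,\qquad k=\lceil\log_2(n^2)\rceil+1,\qquad R=hk .
\]
At the start, give each edge an independent \emph{key} $k_e\in\{1,\ldots,k\}$ with
\[
\Pr[k_e\le j]=2^{j-k}\qquad(1\le j\le k).
\]
Whenever a probe hits an edge $e$, we set $a_e=v_e$ and never probe $e$ again. If $\opt(a)>\tau$ at any moment, including the start, we stop and return $a'=a$. While the algorithm runs, the set of \emph{candidates}
\[
\mathcal V=\{c\in\mathcal C: c\ge a,\ \opt(c)\le\tau\}
\]
is therefore nonempty, by Lemma~\ref{lem:covers}. This set only shrinks. Let $\bar c$ be the average of $\min(c,b)$ over all $c\in\mathcal V$. Then
\begin{equation}\label{eq:mean}
a\le\bar c\le b\qquad\text{and}\qquad\opt(\bar c)\le\tau .
\end{equation}

\paragraph{Algorithm.} For $t=1,\ldots,R$, perform the following steps.
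\begin{enumerate}
\item Probe each edge $e$ that has not been hit at the threshold $\bar c_e+h$. After a hit, recompute $\mathcal V$ and $\bar c$ and restart this step.
\item Using Lemma~\ref{lem:covers}, choose $c^t\in\mathcal C$ with $c^t\ge\lceil\bar c\rceil$ and $\opt(c^t)=\opt(\lceil\bar c\rceil)$.
\item Probe each edge $e$ with $k_e\le t$ that has not been hit. The threshold is the $k_e$-th smallest of the numbers $c^1_e,\ldots,c^t_e$.
\end{enumerate}
If all $R$ rounds finish, return $b'=1+\frac1R\sum_{t=1}^Rc^t$.

\paragraph{Correctness.} An output $a'$ clearly satisfies (i). Call $e$ \emph{violated in round $t$} if $c^t_e<v_e$, and let $N_e$ be the total number of rounds in which $e$ is violated. The probe in Step~3 is a hit exactly when $e$ has been violated at least $k_e$ times. Once $e$ has been hit, we have $a_e=v_e$, so by~\eqref{eq:mean} it is never violated again. Consequently, however the algorithm ends,
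\begin{equation}\label{eq:keys}
N_e\le k_e\text{ for all }e,\qquad\text{and}\qquad N_e=k_e\text{ if $e$ is hit in Step~3}.
\end{equation}

When Step~1 ends we have $v\le\bar c+h$, so $v-c^t\le h$ in every round. By~\eqref{eq:keys}, each coordinate of $v-c^t$ is positive in at most $k$ rounds. Its average over the rounds is at most $hk/R=1$, which shows that $b'\ge v$. Finally, \eqref{eq:mean} gives $\opt(c^t)\le\tau+n/2$, and convexity gives $\opt(b')\le\tau+n$.

\subsection{Counting the hits}

Steps~1 and~3 need different arguments.

\begin{lemma}\label{lem:large}
Step~1 makes at most $1+(L/h)\ln|\mathcal C|$ hits over all rounds.
\end{lemma}

\begin{proof}
Suppose that Step~1 hits $e$. Just before the hit, the average of $v_e-\min(c_e,b_e)$ over $c\in\mathcal V$ exceeds $h$. Every term of this average is at most $b_e-a_e\le L$, and a term is positive only if $c_e<v_e$. Hence more than an $h/L$ fraction of the candidates have $c_e<v_e$, and the hit removes all of them. The bound follows because $\mathcal V$ is nonempty before every hit.
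\end{proof}

The vectors $c^t$ depend on the keys. We deal with this by summing over all sequences that the algorithm could produce, including the sequences cut short by an early stop.

\begin{lemma}\label{lem:small}
The expected number of hits in Step~3 over all rounds is at most $2+R\log_2(|\mathcal C|+1)$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of these hits. For a fixed sequence $s$ of at most $R$ members of $\mathcal C$, let $N_e(s)$ be the number of its terms $c$ with $c_e<v_e$. This number does not depend on the keys. Define the nonnegative random variable
\[
F_s=\prod_e\bigl(\mathbf 1[k_e>N_e(s)]+2\cdot\mathbf 1[k_e=N_e(s)]\bigr).
\]
If $s$ is the sequence produced by the algorithm, then $F_s\ge2^Z$ by~\eqref{eq:keys}. Thus $2^Z\le\sum_sF_s$ for every choice of keys.

For fixed $s$, the factors of $F_s$ are independent. With $j=N_e(s)$, the factor of $e$ has expectation
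\[
1+\Pr[k_e=j]-\Pr[k_e<j].
\]
For $2\le j\le k$, both probabilities equal $2^{j-1-k}$, and the expectation is $1$. It is also $1$ for $j=0$, and it is $0$ for $j>k$. For $j=1$ it equals $1+2^{1-k}\le1+n^{-2}$. Since there are fewer than $n^2$ edges, $\mathbb E[F_s]\le4$. There are at most $(|\mathcal C|+1)^R$ sequences, so $\mathbb E[2^Z]\le4(|\mathcal C|+1)^R$. Jensen's inequality finishes the proof.
\end{proof}

We have $L/h\le\sqrt L$, $R=O(\sqrt L\log n)$, and $\log|\mathcal C|=O(n\log(nU))$. Lemmas~\ref{lem:large} and~\ref{lem:small} therefore complete the proof of Lemma~\ref{lem:compare}.

\subsection{Scaling with raised weights}

Lemma~\ref{lem:compare} needs short intervals for all edges, including those far too light to be useful. We create these intervals by raising the lower bounds artificially, and show afterwards that the resulting matching rarely takes advantage of this.

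\begin{proof}[Proof of Lemma~\ref{lem:scaling}]
Let $K=\lceil n^{1/3}\rceil$. We maintain known integral vectors $a$ and $b$ with
\[
0\le a\le b\le W\qquad\text{and}\qquad w\le b .
\]
We do not require $a\le w$. Initially $a=0$ and $b=W$. The vector $a$ only increases and $b$ only decreases. While the \emph{gap} $g=\opt(b)-\opt(a)$ exceeds $K$, we run a phase.

\paragraph{One phase.} Put
\[
T=\lceil g/K\rceil,\qquad \gamma=\frac g{8n},\qquad \tau=\opt(b)-\frac g2 .
\]
First \emph{raise} the lower bounds by setting $a\gets\max(a,b-T)$. Let $v=\max(w,a)$, so that $a\le v\le b$. Apply Lemma~\ref{lem:compare} to the hidden vector $\lceil v/\gamma\rceil$, with bounds $\lceil a/\gamma\rceil$ and $\lceil b/\gamma\rceil$ and target $\tau/\gamma$. Observation~\ref{obs:monotone} allows this. We may take $U=8nW$ and $L=T/\gamma+1\le16n/K+1$, so the call makes $O(n^{4/3}\log^2(nW))$ hits in expectation. It has two possible outcomes.
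\begin{itemize}
\item If it returns $a'$, then $\gamma(a'-1)\le v$. Set $a\gets\max(a,\lceil\gamma(a'-1)\rceil)$. Since $v$ is integral, we still have $a\le v\le b$. Now $\opt(a)\ge\tau-\gamma n/2$, so the new gap is at most $g/2+g/16$.
\item If it returns $b'$, then $v\le\gamma b'$. Set $b\gets\min(b,\lfloor\gamma b'\rfloor)$. Since $v$ is integral, we still have $\max(w,a)\le b$. Now $\opt(b)\le\tau+\gamma n$, so the new gap is at most $g/2+g/8$.
\end{itemize}
The initial gap is $nW/2$. There are thus $O(\log(nW))$ phases, which gives the bound on the number of hits.

\paragraph{The output.} From now on, $a$ and $b$ denote the final vectors. Let $M$ be a maximum weight matching for $a$. We take $M$ to be perfect, which is possible because $n$ is even and $a\ge0$. Let $(y,z)$ be the optimal integral laminar dual for $b$ given by Theorem~\ref{thm:duality}, and let $c$ be its cover. Since $w\le b\le W$, property (i) holds. Read the weights of the edges of $M$, using $n/2$ more hits. We obtain $M_0$ from $M$ by deleting every edge $e$ such that
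\begin{enumerate}[label=(\alph*)]
\item $a_e>w_e$, or
\item $c_e>a_e$, or
\item $e$ leaves a set $S$ with $z_S>0$ that is left by more than one edge of $M$.
\end{enumerate}
Each remaining edge has $w_e\le b_e\le c_e\le a_e\le w_e$, so it is tight. Together with (c), this proves (ii).

To prove (iii), we first count the edges of type (a). If an update that uses $a'$ increases $a_e$, then $v_e$ exceeded the old value of $a_e$. In that case $v_e=w_e$, and the new value of $a_e$ is at most $w_e$. Hence an edge of type (a) got its final value from the raising step of some phase $j$. That is, $a_e=b^j_e-T_j$, where the index $j$ refers to values at the start of phase $j$. Since $a^j\le a\le b^j$, all terms of the following sum are nonnegative, and
\[
\sum_{e\in M}(b^j_e-a_e)\le\opt(b^j)-\opt(a)\le g_j .
\]
Phase $j$ therefore accounts for at most $g_j/T_j\le K$ edges of type (a).

For the other two types, let $2i_S+1$ be the number of edges of $M$ that leave the odd set $S$. Because $M$ is perfect,
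\[
\sum_{e\in M}(c_e-a_e)+\sum_Sz_S\,i_S=\val(y,z)-a(M)=\opt(b)-\opt(a)\le K .
\]
All terms on the left are nonnegative integers, and $2i_S+1\le3i_S$ whenever $i_S\ge1$. So at most $3K$ edges have type (b) or (c). In total we deleted $O(K\log(nW))$ edges.
\end{proof}

\subsection{Rebuilding the blossoms}

We now turn the output of Lemma~\ref{lem:scaling} into a structured solution with few defects.

\begin{proof}[Proof of Theorem~\ref{thm:hits}]
The algorithm is recursive. For a single vertex it returns the empty matching and the zero dual. Otherwise, let $V_1$ be $V$ if $n$ is even, and $V$ minus one vertex if $n$ is odd. Apply Lemma~\ref{lem:scaling} on $V_1$ to obtain $M_0$ and $(y,z)$. Let $V_0$ be the set of vertices covered by $M_0$. Note that $\sum_Sz_S\le\val(y,z)\le nW/2$.

\paragraph{Making the sets small.} For $S\subseteq V_1$, let $\sigma_S$ equal $1/2$ on $S$ and $-1/2$ on $V_1\setminus S$. Then
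\[
\mathbf 1[u,v\in S]=\mathbf 1[u,v\in V_1\setminus S]+\sigma_S(u)+\sigma_S(v).
\]
For every set with $|S|>|V_1|/2$, move the value $z_S$ to the odd set $V_1\setminus S$ and add $z_S\sigma_S$ to $y$. Discard any resulting singleton sets. This leaves the cover unchanged, and a set and its complement are left by the same edges. The family stays laminar, because the large sets form a chain and each small set is contained in or disjoint from each large one. All sets now have at most $n/2$ vertices. The vector $y$ is half-integral and may have negative entries.

\paragraph{The recursive calls.} Partition $V_0$ into \emph{parts}: the nonempty sets $S\cap V_0$, where $S$ is maximal with $z_S>0$, and the remaining vertices as singletons. For $u,v\in V_0$, define
\[
r_{uv}=\max(0,\,w_{uv}-y_u-y_v).
\]
By feasibility, $r_{uv}\le\sum_{S\ni u,v}z_S$. In particular, $r$ vanishes between different parts. On the edges of $M_0$, tightness gives $r_{uv}=w_{uv}-y_u-y_v=\sum_{S\ni u,v}z_S$.

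Every matching on $V_0$ therefore has $r$-weight at most $\sum_Sz_S\lfloor|S\cap V_0|/2\rfloor$. The matching $M_0$ attains this bound, since it covers $V_0$ and at most one of its edges leaves each $S$. Hence $M_0[Q]$ is a maximum weight matching for $r$ on each part $Q$.

The weights $2r$ are integers in $\{0,\ldots,nW\}$, and Observation~\ref{obs:monotone} lets us probe them. Run the algorithm recursively on each part $Q$, and halve the returned dual. This gives an optimal nonnegative dual $(y^Q,z^Q)$ for $r$ on $Q$, and a blossom family $\mathcal B^Q$ whose cycle edges are tight for $r$. Repeatedly discard maximal blossoms $B$ with $z^Q_B=0$.

\paragraph{Assembling a structured solution.} Set $y'_u=y_u+y^Q_u$ for $u\in Q$. Let $z'$ consist of all the values $z^Q$, and let $\mathcal B$ be the union of the families $\mathcal B^Q$. The dual $(y',z')$ is feasible for $w$ on $V_0$. Inside a part this follows from the feasibility of $(y^Q,z^Q)$. Between parts it follows from $y'\ge y$.

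Complementary slackness between $M_0[Q]$ and $(y^Q,z^Q)$ has three consequences.
\begin{itemize}
\item The edges of $M_0[Q]$ are tight for $r$, and hence tight for $w$ under $(y',z')$.
\item Every vertex of $Q$ missed by $M_0[Q]$ has $y^Q_u=0$. So the edges of $M_0$ between parts remain tight.
\item For each maximal blossom $B$, the matching $M_0[B]$ misses exactly one vertex $u$ of $B$.
\end{itemize}
Every cycle edge $uv$ is tight for $r$ and lies in a blossom with positive $z^Q$. Thus $r_{uv}>0$, so $r_{uv}=w_{uv}-y_u-y_v$, and the edge is tight for $w$ under $(y',z')$. Replacing $M_0[B]$ by $M_{B,u}$ in each maximal blossom now gives a structured solution on $V_0$ whose matching is perfect.

\paragraph{Restoring nonnegativity.} Suppose that $y'$ has a negative entry, and let $s$ minimize $y'_s$. Let $B_0$ be the maximal blossom containing $s$, or $\{s\}$ if there is none. Delete the matching edge that leaves $B_0$, and rematch $B_0$ by $M_{B_0,s}$. Now $s$ is unmatched, and no matching edge leaves any blossom that contains $s$.

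While $y'_s<0$ and $s$ lies in a blossom, let $B$ be the maximal such blossom and put $\varepsilon=\min(-y'_s,z'_B/2)$. Add $\varepsilon$ to $y'$ on $B$, subtract $2\varepsilon$ from $z'_B$, and discard $B$ if $z'_B=0$. This changes the cover only on edges that leave $B$, where it increases. None of these is a matching edge or a cycle edge, so the solution stays structured. If $y'_s<0$ when $s$ no longer lies in any blossom, set $y'_s=0$.

We claim that now $y'\ge0$. Consider a vertex $u\ne s$. As long as $u$ and $s$ share a blossom, they receive the same increments, so $y'_u\ge y'_s$. If this lasts until $y'_s$ reaches $0$, then $y'_u\ge0$. Otherwise, they share no blossom at some moment when $y'_s<0$. Feasibility then gives $y'_u\ge w_{us}-y'_s>0$. Entries of $y'$ never decrease, so the claim follows. The only possible defect is the other endpoint of the deleted edge.

\paragraph{The final searches.} Add each vertex $u\in V\setminus V_0$ as an unmatched vertex with $y'_u=W$. The dual remains feasible because $y'\ge0$. We now have a structured solution on $V$ with $y'\ge0$ and $O(n^{1/3}\log(nW))$ defects. Lemma~\ref{lem:search} removes them with $O(n^{4/3}\log(nW))$ hits.

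\paragraph{Total number of hits.} The instances at recursion depth $i$ are vertex-disjoint. Each has at most $n/2^i$ vertices and weights at most $n^iW$. The expected total number of hits is therefore
\[
\sum_{i\ge0}O\Bigl(n\,(n/2^i)^{1/3}\,(i+1)^3\log^3(nW)\Bigr)=O\bigl(n^{4/3}\log^3(nW)\bigr).\qedhere
\]
\end{proof}

\appendix

\section{Edmonds' Search with Probes}\label{app:search}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
We run the standard search of Edmonds~\cite{Edm65} from a single defect; see~\cite{Gal86} for an exposition. Its \emph{nodes} are the maximal blossoms and the vertices outside them. It grows an alternating tree of tight edges, rooted at the node of the defect. Nodes at even depth, and their vertices, are \emph{outer}. The other nodes and vertices of the tree are \emph{inner}. Call an edge \emph{eligible} if it joins an outer node to a different outer node or to a node outside the tree. The search repeats the following operations.
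\begin{itemize}
\item If an outer vertex has $y_u=0$, flip the even alternating path from the defect to $u$ and stop.
\item If a tight eligible edge leads to an unmatched node outside the tree, augment and stop. If it leads to a matched node outside the tree, \emph{grow} the tree by that node and its partner.
\item If a tight eligible edge joins two outer nodes, \emph{shrink} the odd cycle that it closes into a new outer blossom.
\item If an inner blossom has $z_B=0$, expand it.
\item If none of these applies, change the dual continuously. Decrease $y$ on outer vertices and increase it on inner vertices at rate $1$. Increase $z$ on outer maximal blossoms and decrease it on inner ones at rate $2$.
\end{itemize}
The search keeps the solution structured and $y$ nonnegative. It removes the chosen defect and creates no other. Outer vertices stay outer, and the cover decreases only on eligible edges.

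The search uses the weights only to find tight eligible edges. Since $w_e$ is an integer and $w_e\le c_e$, the probe $(e,\lceil c_e\rceil-1)$ is a hit exactly when $e$ is tight. We make this probe for one eligible edge after another. At the first hit we perform the corresponding operation. If all probes miss, the dual change is safe until the cover of some eligible edge reaches the threshold at which it was just probed. We pause there, or earlier if another operation becomes available, and probe again. Covers are nonnegative, so there are finitely many pauses between two operations.

Every hit is followed by an augmentation, a grow step, or a shrink step. Each grow or shrink step makes at least one new vertex outer, so there are at most $n-1$ of them. There is at most one augmentation.
\end{proof}

\section{Perfect Matchings and Undirected Shortest Paths}\label{app:applications}

\begin{corollary}
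Suppose that each entry of the adjacency matrix of an undirected graph is either ``absent'' or an integer cost in $[-W,W]$. The following can be found, or shown not to exist, with bounded error and $O(n^{5/3}\log^2(nW))$ quantum queries:
\begin{enumerate}[label=(\roman*)]
\item a minimum cost perfect matching;
\item a shortest simple path between given vertices $s\ne t$, if the graph has no negative cycle.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), give weight $0$ to absent edges, and give an edge of cost $\ell_e$ the weight $(n+1)W-\ell_e$. The costs of two matchings differ by at most $nW$. A maximum weight matching therefore has the largest possible number of present edges, and has minimum cost subject to this.

For (ii), the negative edges form a forest, so Grover search lists them with $O(n^{3/2})$ queries. We use the usual reduction to perfect matching, with a gadget for the negative edges only. Create one copy each of $s$ and $t$, and two copies of every other vertex, joined by an edge of cost $0$. For a nonnegative edge $uv$, join every copy of $u$ to every copy of $v$ at cost $\ell_{uv}$. For a negative edge $uv$, create two new vertices joined at cost $0$. Join the first to the copies of $u$ at cost $\ell_{uv}$, and the second to the copies of $v$ at cost $0$.

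Every $s$-$t$ path gives a perfect matching of the same cost. Conversely, a perfect matching gives a multigraph with degree $1$ at $s$ and $t$ and degree $0$ or $2$ elsewhere, in which no negative edge appears twice. This multigraph consists of an $s$-$t$ path, cycles of the input graph, and doubled nonnegative edges. Hence the path costs no more than the matching. The new graph has at most $4n$ vertices, and each of its entries can be computed with $O(1)$ queries, so (i) applies.
\end{proof}

\end{document}
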